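\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[vmargin=33mm,hmargin=35mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,microtype}
\usepackage[hidelinks]{hyperref}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Cut}{\textsc{Cutting at Most $k$ Vertices}}
\newcommand{\Cover}{\textnormal{\textsc{Cover}}}
\newcommand{\Pivot}{\textnormal{\textsc{Pivot}}}

\title{On cutting a few vertices from a graph\\ without important separators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We revisit the problem of finding a non-empty set of at most $k$ vertices with at most $t$ neighbors in an $n$-vertex graph. Fomin, Golovach and Korhonen solved it in time $4^t\cdot n^{O(1)}$ by combining important separators with color-coding. We give
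\begin{itemize}
\item a short proof of their theorem that needs only minimum cuts, one application of submodularity, and two-way branching on edges, and
\item a variant of the resulting algorithm that runs in time $2^t\cdot n^{O(1)}$.
\end{itemize}
Both algorithms are deterministic and treat all values of $k$ alike.

\section{Introduction}

This paper is about detecting a small part of a graph that is attached to the rest through few vertices. Our aim is an elementary explanation of why this task is \emph{fixed-parameter tractable} in the number of attachment vertices.

\paragraph{Parameterized vertex cuts.}
Write $N(X)$ for the set of vertices outside $X$ that have a neighbor in $X$. The following problem is due to Fomin, Golovach and Korhonen~\cite{FGK}.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\Cut\\
\textbf{Input:} A graph $G=(V,E)$ and two integers $k\ge1$ and $t\ge0$\\
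\textbf{Parameter:} $t$\\
\textbf{Question:} Does some $X\subseteq V$ satisfy $1\le |X|\le k$ and $|N(X)|\le t$?
\end{minipage}}
\medskip

Small changes make the problem W[1]-hard: it is enough to demand that $|X|=k$ \cite{Marx}, or that $X$ contain a prescribed terminal~\cite{FGK}. The main theorem of~\cite{FGK} says that the problem itself can nevertheless be solved in time $4^t\cdot n^{O(1)}$.

The proof in~\cite{FGK}, which is the only one we know of, consists of two algorithms. For $k\le 3t/4$ it uses color-coding, derandomized with universal sets~\cite{NSS}. For larger $k$ it proves four structural lemmas on the regions cut off by minimum important separators~\cite{Marx}. It then guesses which regions lie beyond the solution, and enumerates the important separators between these regions and a solution vertex~\cite{CLL}.

Our proof (Theorem~\ref{thm:main}) uses none of these tools; see Table~\ref{tab}. We look for any set $I$ with $X\subseteq I\subseteq X\cup N(X)$, where $X$ is a minimal solution. Such a set suffices, because $N(X)$ covers all edges leaving $I$, so the textbook search tree for \textsc{Vertex Cover}~\cite{book} can finish the job. To find $I$, we rank the vertices by their connectivity to one vertex of $X$. Apart from the vertices of one separator of size at most $t$, everything outside $X\cup N(X)$ is ranked strictly below all of $X$. A separate refinement (Theorem~\ref{thm:fast}) removes the exceptions and lowers the base of the exponent to $2$.

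\begin{table}[t]
\centering\small
\begin{tabular}{c|c|l}
Algorithm & Running time & Tools besides minimum cuts and submodularity\\
\hline
\cite{FGK} & $4^t\cdot n^{O(1)}$ & important separators, color-coding, universal sets\\
Thm~\ref{thm:main} & $4^t\cdot n^{O(1)}$ & branching on edges\\
Thm~\ref{thm:fast} & $2^t\cdot n^{O(1)}$ & branching on edges and on pivot vertices
\end{tabular}
\caption{Algorithms for \Cut.}\label{tab}
\end{table}

Two ideas are retained from~\cite{FGK}: uncrossing a minimal solution with one side of a separator, and trimming an oversized set to $k$ vertices at the end. The pivoting in Theorem~\ref{thm:fast} is modeled on the tournament algorithms of Ailon et al.~\cite{ACN} and, most closely, Lokshtanov et al.~\cite{LMMPPS}.

\paragraph{Edge cuts.}
Ranking by connectivity is a known idea for edge cuts. There, a set is called \emph{extreme} if each of its non-empty proper subsets has a larger edge-boundary. The link between extreme sets and local edge-connectivity goes back to Watanabe and Nakamura~\cite{WN} and to Naor, Gusfield and Martel~\cite{NGM}. The statement nearest to ours is by Cen, Li and Panigrahi~\cite{CLP}: the vertices whose edge-connectivity to a fixed vertex exceeds a threshold form a set that is nested with, or disjoint from, every extreme set. Lemmas~\ref{lem:key} and~\ref{lem:list} adapt this idea to vertex cuts, where a vertex may lie in a separator rather than on one of its sides.

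\section{Definitions and preliminaries}

\paragraph{Graph theory.}
The input graph $G=(V,E)$ is simple and undirected, and $n=|V|$. For $A\subseteq V$ we put $N[A]=A\cup N(A)$. Connected components are identified with their vertex sets.

\paragraph{Submodularity.}
All $A,B\subseteq V$ satisfy the standard inequality
\begin{equation}\label{eq:sub}
|N(A\cup B)|+|N(A\cap B)|\le |N(A)|+|N(B)|\,.
\end{equation}
Indeed, it holds for closed neighborhoods because $N[A\cup B]=N[A]\cup N[B]$ and $N[A\cap B]\subseteq N[A]\cap N[B]$; now subtract $|A\cup B|+|A\cap B|=|A|+|B|$.

\paragraph{Separators.}
Let $A\subseteq V$ and $b\in V$. An \emph{$(A,b)$-separator} is a subset of $V\setminus(A\cup\{b\})$ that meets every path from $A$ to $b$. Let $\kappa(A,b)$ be the least size of such a set, with $\kappa(A,b)=\infty$ if $b\in N[A]$. We drop the braces when $A$ is a singleton. Directly from the definition,
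\begin{equation}\label{eq:mono}
\kappa(A,b)\le\kappa(B,b)\le|N(B)|\qquad\text{if $A\subseteq B$ and $b\notin N[B]$.}
\end{equation}
For $b\notin N[A]$, one maximum-flow computation finds a minimum $(A,b)$-separator in polynomial time~\cite{FF}. This is the only outside result that our proofs use.

\section{\texorpdfstring{Cutting at most $k$ vertices by thresholding}{Cutting at most k vertices by thresholding}}\label{sec:main}

This section contains the whole proof of the theorem of Fomin, Golovach and Korhonen.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm for \Cut{} with running time $4^t\cdot n^{O(1)}$.
\end{theorem}

The algorithm answers YES only after it has found and checked a solution, so for correctness we may assume that a solution exists. For the analysis, fix an inclusion-minimal solution $X$ and let $Y=V\setminus N[X]$. Call a set $I$ an \emph{envelope} if $X\subseteq I\subseteq N[X]$. We will first find an envelope and then turn it into a solution.

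The one structural fact we need is that cutting $X$ away from a vertex of $Y$ is cheaper than splitting $X$ with a separator that avoids this vertex.

\begin{lemma}\label{lem:key}
Let $u,x\in X$ and let $C$ be a $(u,x)$-separator. Then $\kappa(X,y)<|C|$ for every $y\in Y\setminus C$.
\end{lemma}

\begin{proof}
The vertices $u$ and $x$ lie in two different components of $G-C$. Let $A$ be one of these two that does not contain $y$. As $N(A)\subseteq C$, we have $y\notin N[X\cup A]$. The set $X\cap A$ contains exactly one of $u$ and $x$, so it is a non-empty proper subset of $X$, and minimality gives $|N(X\cap A)|>t\ge|N(X)|$. By \eqref{eq:mono} and \eqref{eq:sub},
\[
\kappa(X,y)\le|N(X\cup A)|\le|N(A)|+|N(X)|-|N(X\cap A)|<|C|\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:list}
In time $2^t\cdot n^{O(1)}$ we can list at most $2^tn^2$ sets, one of which is an envelope.
\end{lemma}

\begin{proof}
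Do the following for every $u\in V$.
\begin{enumerate}
\item List the set $\{v\in V:\kappa(u,v)>t\}$.
\item For every $x\ne u$ with $\kappa(u,x)\le t$, compute one minimum $(u,x)$-separator $C$, and list the set $\{v\in V:\kappa(u,v)\ge|C|\}\setminus Q$ for every $Q\subseteq C$.
\end{enumerate}
The bounds on the time and on the number of sets hold because $|C|\le t$.

Take any $u\in X$, and choose $x\in X$ with $\kappa(u,x)$ as small as possible. If $\kappa(u,x)>t$, then the set of step~1 contains $X$. It avoids $Y$, since \eqref{eq:mono} gives $\kappa(u,y)\le|N(X)|\le t$ for all $y\in Y$.

Otherwise, consider the set listed in step~2 for this $x$ and $Q=C\cap Y$. It contains $X$ by the choice of $x$. It avoids $Y$, since \eqref{eq:mono} and Lemma~\ref{lem:key} give $\kappa(u,y)\le\kappa(X,y)<|C|$ for all $y\in Y\setminus C$.
\end{proof}

To get from an envelope to a solution, we use the following procedure $\Cover(I,S)$, where $I,S\subseteq V$.
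\begin{enumerate}
\item If $|S|>t$, return.
\item If $G-S$ has an edge $ab$ with $a\in I$ and $b\notin I$, pick one such edge and call $\Cover(I,S\cup\{a\})$ and $\Cover(I,S\cup\{b\})$.
\item Otherwise, let $X'$ consist of any $\min\{k,|I\setminus S|\}$ vertices of $I\setminus S$, and output $X'$ if it is a solution.
\end{enumerate}
For $|S|\le t$, the recursion tree is binary and has depth at most $t+1-|S|$.

\begin{lemma}\label{lem:cover}
If $I$ is an envelope and $S\subseteq N(X)$, then $\Cover(I,S)$ outputs a solution.
\end{lemma}

\begin{proof}
In step~2 we have $a\in N[X]$ and $b\notin X$, so $a$ or $b$ belongs to $N(X)$. Hence some branch keeps $S\subseteq N(X)$ throughout, and this branch ends in step~3. There $X\subseteq I\setminus S$, so $1\le|X|\le|X'|\le k$. Since no edge of $G-S$ leaves $I$, we also have $N[X']\subseteq I\cup S\subseteq N[X]$. Therefore
\[
|N(X')|=|N[X']|-|X'|\le|N[X]|-|X|\le t\,.\qedhere
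\]
\end{proof}

The algorithm runs $\Cover(I,\emptyset)$ for each set $I$ listed by Lemma~\ref{lem:list}. There are at most $2^tn^2$ runs, each takes time $2^t\cdot n^{O(1)}$, and by Lemma~\ref{lem:cover} one of them outputs a solution. This proves Theorem~\ref{thm:main}.

Note where the argument breaks down for the W[1]-hard terminal variant: the set $X\cap A$ in Lemma~\ref{lem:key} might not contain the terminal, and then minimality says nothing about it.

\section{A faster algorithm}

Although it is not needed for Theorem~\ref{thm:main}, we now show that the factor $2^t$ spent on guessing $Q$ can be saved.

\begin{theorem}\label{thm:fast}
There is a deterministic algorithm for \Cut{} with running time $2^t\cdot n^{O(1)}$.
\end{theorem}

Let $X$ and $Y$ be as in Section~\ref{sec:main}. We had to guess $Q$ because Lemma~\ref{lem:key} does not apply to vertices of $C$. We avoid this by comparing vertices in pairs, using only separators that contain neither of them. For $u\in V$, define a tournament $T_u$ on $V$ by directing the pair $\{a,b\}$ from $a$ to $b$ if
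\[
\kappa(\{u,a\},b)<\kappa(\{u,b\},a)\,,
\]
and arbitrarily if the two values are equal. It can be built in polynomial time.

\begin{lemma}\label{lem:arcs}
If $u\in X$, then $T_u$ has no arc from $Y$ to $X$.
\end{lemma}

\begin{proof}
Let $x\in X$ and $y\in Y$. By \eqref{eq:mono}, $\kappa(\{u,x\},y)\le\kappa(X,y)<\infty$. Every $(\{u,y\},x)$-separator is a $(u,x)$-separator that avoids $y$, so Lemma~\ref{lem:key} gives $\kappa(X,y)<\kappa(\{u,y\},x)$. Thus the arc goes from $x$ to $y$.
\end{proof}

The next lemma is folklore.

\begin{lemma}\label{lem:balanced}
Every tournament on $m\ge1$ vertices has a vertex whose in-degree and out-degree are both at least $(m+1)/4-1$.
\end{lemma}

\begin{proof}
Suppose that $\ell\ge1$ vertices have out-degree below this bound. One of them has at least $(\ell-1)/2$ out-neighbors among the others, which gives $\ell<m/2$. So fewer than half of the vertices violate the out-degree bound, and by symmetry fewer than half violate the in-degree bound.
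\end{proof}

For every $u\in V$, the algorithm calls $\Pivot(\emptyset,V,\emptyset)$. The procedure $\Pivot(I,U,S)$ maintains three disjoint sets, of which $U$ holds the undecided vertices.
\begin{enumerate}
\item If $|S|>t$, return.
\item If $U=\emptyset$, call $\Cover(I,S)$.
\item Otherwise, apply Lemma~\ref{lem:balanced} to the subtournament of $T_u$ induced by $U$ to get a vertex $v$. Let $U^-$ and $U^+$ be its sets of in-neighbors and out-neighbors in $U$, and call
\begin{enumerate}
\item $\Pivot(I\cup U^-\cup\{v\},\,U^+,\,S)$,
\item $\Pivot(I,\,U^-,\,S)$, and
\item $\Pivot(I,\,U\setminus\{v\},\,S\cup\{v\})$.
\end{enumerate}
\end{enumerate}

For correctness, let $u\in X$. The first call satisfies
\begin{equation}\label{eq:inv}
X\subseteq I\cup U,\qquad I\subseteq N[X],\qquad S\subseteq N(X)\,,
\end{equation}
and a call satisfying \eqref{eq:inv} does not stop in step~1. In step~3 it passes \eqref{eq:inv} on to one of its children. Indeed, if $v\in X$, then $U^-$ avoids $Y$ by Lemma~\ref{lem:arcs}, and we follow~(a). If $v\in Y$, then $U^+$ avoids $X$ by the same lemma, and we follow~(b). If $v\in N(X)$, we follow~(c). Since $U$ shrinks each time, we reach a call with $U=\emptyset$. There $I$ is an envelope, and Lemma~\ref{lem:cover} yields a solution.

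For the running time, we show by induction on $m=|U|$ that each call generates at most $(m+1)^3\,2^{t+1-|S|}$ leaves, counting those of \Cover. This is clear in steps~1 and~2, as $|S|\le t+1$ in every call. In step~3, the choice of $v$ gives $|U^+|+1=\alpha(m+1)$ and $|U^-|+1=(1-\alpha)(m+1)$ for some $\alpha\in[\frac14,\frac34]$. The bounds for the three children therefore add up to the claimed bound multiplied by
\[
\alpha^3+(1-\alpha)^3+\tfrac12\le\tfrac{7}{16}+\tfrac12<1\,.
\]
So each of the $n$ recursion trees has $O(2^tn^3)$ leaves. Its depth is $O(n)$ and the work per node is polynomial, which proves Theorem~\ref{thm:fast}.

\end{document}
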